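\documentclass{amsart}

\usepackage{amssymb,latexsym}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\edge}[1]{\mathrel{\overset{#1}{\relbar\joinrel\relbar}}}
\newcommand{\ser}[1]{#1(\!(s^{-1})\!)}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\xx}{\mathbf{x}}

\begin{document}

\title{The Laurent phenomenon via power series}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the Laurent phenomenon for cluster algebras,
in its original generality, in which an expansion in powers of one
parameter takes the place of all coprimality arguments.
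\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

In this paper, we give a new proof of the \emph{Laurent phenomenon} of
S.~Fomin and A.~Zelevinsky \cite[Theorem~3.1]{fz-clust1}: the
generators of a cluster algebra, although obtained from an initial
cluster by repeated division, are Laurent polynomials in that cluster.
We first describe the argument informally. Let $\LL$ be the Laurent
polynomial ring of the initial cluster, and $\FF$ its field of
fractions. Given a sequence of exchanges producing a cluster
variable~$f$, we insert a parameter~$s$ into the second exchange
relation. Induction on the length of the sequence then tells us two
things about~$f$. It is a Laurent polynomial in~$s$ with coefficients
in~$\FF$, and it is a Laurent series in~$s^{-1}$ with coefficients
in~$\LL$. So it is a Laurent polynomial in~$s$ with coefficients
in~$\LL$, and it remains to set $s=1$.

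The mechanism is already visible in the recurrence
$y_{m-1}y_{m+1}=y_m^2+1$. Let $x,y,z,u,v$ be five consecutive terms, so
that $\LL=\ZZ[x^{\pm1},y^{\pm1}]$. With the parameter in place, they
are related by
\[
xz=y^2+1,\qquad yu=z^2+s,\qquad zv=u^2+s^2 .
\]
Thus $y$ and $z$ do not depend on~$s$, while
\[
u=\frac{s+z^2}{y}\qquad\text{and}\qquad v=\frac{xs^2+2zs+z^3}{y^2}
\]
have leading coefficients $1/y$ and $x/y^2$, which are invertible
in~$\LL$. Hence the Laurent property with respect to $\{y,z\}$ gives the
first statement about~$f$, and the Laurent property with respect to
$\{u,v\}$ gives the second.

The induction that compares these two clusters is due to Fomin and
Zelevinsky. In~\cite{fz-clust1}, they pass to universal coefficients,
so that $\LL$ is a unique factorization domain. They then prove that
$v\in\LL$, that $\gcd(z,u)=1$, and, by computing $v$ modulo~$z$, that
$\gcd(z,v)=1$. The same scheme is followed in
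\cite{fz-laurent,lp,nakanishi}. A second proof, by A.~Berenstein, Fomin
and Zelevinsky~\cite{bfz}, goes through the mutation invariance of
upper bounds of coprime seeds. For geometric type, M.~Gross,
P.~Hacking and S.~Keel~\cite{ghk} deduce the theorem from a description
of cluster varieties, up to codimension two, by blowups of toric
varieties.

The simplest earlier proof known to us, and the one closest to ours, is
given for geometric type by Fomin, L.~Williams and Zelevinsky
\cite[Section~3.3]{fwz}. It has two cases, according to whether the
first two mutations commute, and it secures the coprimality statements
by adjoining frozen variables. We owe to it the idea of introducing an
auxiliary variable within the induction step and examining how $u$
and~$v$ depend on it. Series in coefficient variables are also familiar
from the theory of scattering diagrams~\cite{ghkk}.

What we add is the observation that $u$ and $v$ become
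\emph{invertible} in a ring of series over~$\LL$. This takes a few
lines to check (Lemma~\ref{lem:units}), and it replaces all three of
the statements about $z$, $u$ and~$v$ listed above. The resulting proof
uses no factorization, irreducibility, coprimality or universal
coefficients. It does not need matrix mutations, and its induction step
has a single case. It applies to all exchange patterns, whether or not
they are skew-symmetrizable or normalized.

Here is the plan of the paper. Section~\ref{sec:setup} recalls the
definitions and explains how to insert a parameter into an exchange
pattern. Section~\ref{sec:binomial} proves the Laurent phenomenon. In
Section~\ref{sec:general}, the same argument yields its generalization
to arbitrary exchange polynomials \cite[Theorem~3.2]{fz-clust1},
including the sharper conclusion about coefficients. None of the works
cited above is used in the proofs.

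\section{Main definitions}
\label{sec:setup}

We work in the setting of \cite[Section~2]{fz-clust1}. Fix an
$n$-element set~$I$. Let $\TT_n$ be the tree in which every vertex lies
on $n$ edges, labeled bijectively by~$I$; an edge with label~$j$ is
written $t\edge{j}t'$. Fix also a torsion-free multiplicative abelian
group~$\PP$, so that the group ring $\ZZ\PP$ is a domain. In the next
definition, a \emph{monomial} is an expression
$p\prod_{i\in I}x_i^{b_i}$ with $p\in\PP$ and $b_i\in\ZZ_{\geq0}$.

\begin{definition}
\label{def:pattern}
An \emph{exchange pattern} with coefficient group~$\PP$ consists of
monomials $M_j(t)$, for $t\in\TT_n$ and $j\in I$, subject to the
following axioms (where $i\neq j$):
\begin{align}
\label{eq:E1}
&\text{$x_j$ does not divide $M_j(t)$.}\\
\label{eq:E2}
&\text{For $t\edge{j}t'$, no variable divides both $M_j(t)$ and $M_j(t')$.}\\
\label{eq:E3}
&\text{For $t_0\edge{i}t_1\edge{j}t_2$, we have
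 $x_j\mid M_i(t_0)\iff x_i\mid M_j(t_1)$.}\\
\label{eq:E4}
&\text{For $t_0\edge{i}t_1\edge{j}t_2\edge{i}t_3$, we have }
 \frac{M_i(t_2)}{M_i(t_3)}
 =\frac{M_i(t_1)}{M_i(t_0)}\Big|_{x_j\leftarrow Q_0/x_j}\,,\\
\notag
&\text{where $Q_0=(M_j(t_1)+M_j(t_2))|_{x_i=0}$.}
\end{align}
The \emph{exchange polynomial} of an edge $t\edge{j}t'$ is
$M_j(t)+M_j(t')$.
\end{definition}

Since $Q_0$ is nonzero and free of~$x_j$, the substitution in
\eqref{eq:E4} is an involution. Therefore \eqref{eq:E4} holds for a
path if and only if it holds for the reversed path.

Let $\FF$ be the field of rational functions in $n$ variables over the
fraction field of~$\ZZ\PP$. Place these variables at some vertex. The
\emph{clusters} $\xx(t)=(x_k(t))_{k\in I}$ at all other vertices are
then determined by the \emph{exchange relations}
\begin{equation}
\label{eq:exchange}
x_j(t)\,x_j(t')=P(\xx(t)),\qquad x_k(t)=x_k(t')\quad(k\neq j),
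\end{equation}
imposed for every edge $t\edge{j}t'$ with exchange polynomial~$P$. Each
cluster freely generates~$\FF$. In particular, its elements, the
\emph{cluster variables}, are nonzero.

Let $s$ be a new indeterminate, and $\langle s\rangle$ the infinite
cyclic group it generates. The following lemma is a form of the
propagation of coefficients noted in \cite[Remark~2.2]{fz-clust1}.

\begin{lemma}
\label{lem:rescale}
In an exchange pattern, multiply the $2n$ monomials on the edges at a
vertex~$t$ by arbitrary powers of~$s$. Then the remaining monomials can
be multiplied by integer powers of~$s$ so as to obtain an exchange
pattern with coefficient group $\PP\times\langle s\rangle$.
\end{lemma}

\begin{proof}
Only \eqref{eq:E4} involves coefficients, and it suffices to satisfy it
for the paths whose middle edge leads away from~$t$. Each edge not
incident to~$t$ is the last edge of exactly one such path
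$t_0\edge{i}t_1\edge{j}t_2\edge{i}t_3$. Working outwards from~$t$, we
may assume that the first two edges of this path have been rescaled.
If $x_i$ divides one of $M_j(t_1)$ and $M_j(t_2)$, then $Q_0$ is the
other one. If it divides neither, then by \eqref{eq:E3}, read in both
directions, $x_j$ divides neither $M_i(t_0)$ nor $M_i(t_1)$, and the
substitution has no effect. Either way, the right-hand side of
\eqref{eq:E4} has been multiplied by a power of~$s$. Multiply
$M_i(t_2)$ by the same power.
\end{proof}

\begin{remark}
For cluster algebras of geometric type, Lemma~\ref{lem:rescale} can be
skipped: one adjoins $s$ as a frozen variable, by adding a row to the
extended exchange matrix.
\end{remark}

\section{The Laurent phenomenon: binomial exchanges}
\label{sec:binomial}

This section is devoted to the main theorem of~\cite{fz-clust1}.

\begin{theorem}
\label{th:binomial}
For every exchange pattern and all vertices $t_0,t\in\TT_n$, the
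cluster $\xx(t)$ lies in the Laurent polynomial ring
$\ZZ\PP[\xx(t_0)^{\pm1}]$.
\end{theorem}

We need one piece of notation. For a subring $\LL\subset\FF$, let
$\ser{\LL}$ be the ring of formal series
$c_es^e+c_{e-1}s^{e-1}+\cdots$ with $e\in\ZZ$ and coefficients
in~$\LL$. We regard both $\ser{\LL}$ and $\FF(s)$ as subrings of the
field $\ser{\FF}$. Comparing coefficients gives
\begin{equation}
\label{eq:intersection}
\FF[s^{\pm1}]\cap\ser{\LL}=\LL[s^{\pm1}].
\end{equation}
If the leading coefficient $c_e$ is a unit of~$\LL$, then the series is
a unit of $\ser{\LL}$, its inverse being given by a geometric series.

\begin{lemma}
\label{lem:units}
Let $x,y,M$ be units of~$\LL$, and let $P,N\in\LL[X]$ with
$P(y)\neq0$. Put $Q(X)=sM+N(X)$ and
\[
z=\frac{P(y)}{x}\,,\qquad u=\frac{Q(z)}{y}\,,\qquad w=\frac{Q(0)}{u}\,.
\]
Then $u$, $w$ and $P(w)/z$ are units of $\ser{\LL}$.
\end{lemma}

\begin{proof}
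Let $\mm$ be the ideal generated by $s^{-1}$ in $\LL[[s^{-1}]]$. The
leading term of~$u$ is $(M/y)s$, so $u$ is a unit and $u^{-1}\in\mm$.
Hence
\[
w-y=\bigl(N(0)-N(z)\bigr)\,u^{-1}\in z\mm .
\]
It follows that $P(w)\in P(y)+z\mm=z(x+\mm)$. So $w$ and $P(w)/z$ lie
in $\ser{\LL}$, and their leading terms are the units $y$ and~$x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:binomial}]
Let $\LL=\ZZ\PP[\xx(t_0)^{\pm1}]$. We use induction on the distance~$d$
from $t_0$ to~$t$, for all coefficient groups and exchange patterns at
once. The case $d\leq1$ is clear from \eqref{eq:exchange}. For
$d\geq2$, consider the path
\[
t_0\edge{i}t_1\edge{j}t_2\edge{i}t_3
\]
whose first two edges lead from $t_0$ towards~$t$. Both $t_1$ and $t_3$
are at distance less than~$d$ from~$t$.

By \eqref{eq:E2}, one of the two monomials on the edge $t_1\edge{j}t_2$
is free of~$x_i$. Multiply it by~$s$, keep all other monomials on the
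edges at~$t_1$, and complete this to a new exchange pattern
$(\tilde M_k(t'))$ by Lemma~\ref{lem:rescale}. Let
$\tilde\xx(t')\subset\FF(s)$ be its clusters, starting from
$\tilde\xx(t_0)=\xx(t_0)$. Since the original cluster variables are
nonzero, \eqref{eq:exchange} shows, one edge at a time, that each
$\tilde x_k(t')$ is defined at $s=1$ and takes the value $x_k(t')$
there. So it is enough to prove that
$\tilde\xx(t)\subset\LL[s^{\pm1}]$. The induction hypothesis for the
new pattern gives
\begin{equation}
\label{eq:induction}
\tilde\xx(t)\subset
\ZZ\PP[s^{\pm1},\tilde\xx(t_1)^{\pm1}]\,\cap\,
\ZZ\PP[s^{\pm1},\tilde\xx(t_3)^{\pm1}].
\end{equation}
The first of these rings lies in $\FF[s^{\pm1}]$, because
$\tilde\xx(t_1)=\xx(t_1)$. By \eqref{eq:intersection}, it remains to
show that the second lies in $\ser{\LL}$, that is, that
$\tilde\xx(t_3)$ consists of units of $\ser{\LL}$.

This cluster consists of $u=\tilde x_j(t_2)$, $v=\tilde x_i(t_3)$, and
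the units $x_k(t_0)$ for $k\neq i,j$. Substituting these $x_k(t_0)$
for~$x_k$, we view the new exchange polynomials $P,Q,R$ of our three
edges as polynomials in one variable. Writing $x=x_i(t_0)$,
$y=x_j(t_0)$ and $z=x_i(t_1)$, we have
\begin{equation}
\label{eq:three}
xz=P(y),\qquad yu=Q(z),\qquad zv=R(u).
\end{equation}
By construction, $P$ and $Q$ are as in Lemma~\ref{lem:units}, so $u$,
$w=Q(0)/u$ and $P(w)/z$ are units. Let $P_*=\tilde M_i(t_0)$ and
$R_*=\tilde M_i(t_3)$, also viewed as monomials in one variable. Adding
$1$ to both sides of \eqref{eq:E4} and setting $x_j=u$, we get
$R(u)/R_*(u)=P(w)/P_*(w)$. Therefore
\[
v=\frac{R_*(u)}{P_*(w)}\cdot\frac{P(w)}{z}
\]
is a product of units, and the theorem follows.
\end{proof}

\section{The Laurent phenomenon: general exchanges}
\label{sec:general}

In \cite{fz-clust1}, Theorem~\ref{th:binomial} is derived from a
statement about exchange polynomials with any number of terms. We now
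show that Lemma~\ref{lem:units} proves that statement as well.

Let $n\geq2$ and $m\geq1$. Take a path in $\TT_n$ from a vertex
$t_{\rm tail}$ to a vertex $t_{\rm head}$, with $m$ interior vertices.
These interior vertices form the \emph{spine}, which we orient towards
$t_{\rm head}$; the first of them is called $t_{\rm base}$. The edges
incident to the spine form the \emph{caterpillar}~$\TT_{n,m}$. Let
$\ZZ_{\geq0}\PP$ be the set of nonnegative integer combinations of
elements of~$\PP$. Suppose that every edge of $\TT_{n,m}$ carries a
nonzero exchange polynomial in the variables~$x_k$, with coefficients
in $\ZZ_{\geq0}\PP$, and that the following conditions hold:
\begin{align}
\label{eq:G1}
&\text{The polynomial on an edge labeled $j$ is free of $x_j$, and no
$x_k$ divides it.}\\
\label{eq:G2}
&\text{If the edges of $t_0\edge{i}t_1\overset{j}{\longrightarrow}t_2\edge{i}t_3$
carry $P,Q,R$, and the middle}\\
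\notag
&\text{one is an oriented edge of the spine, then
$R=C\cdot\bigl(P|_{x_j\leftarrow Q_0/x_j}\bigr)$,}\\
\notag
&\text{where $Q_0=Q|_{x_i=0}$ and $C$ is a Laurent polynomial over
$\ZZ_{\geq0}\PP$.}
\end{align}
We call the $n$ polynomials at $t_{\rm base}$, together with all the
multipliers~$C$, the \emph{initial data}. Let $\AAA\subset\ZZ\PP$ be
the unital subring generated by their coefficients. Clusters are again
defined by \eqref{eq:exchange}.

\begin{theorem}
\label{th:general}
Under the assumptions \eqref{eq:G1}--\eqref{eq:G2}, the cluster
$\xx(t_{\rm head})$ lies in $\AAA[\xx(t_{\rm tail})^{\pm1}]$.
\end{theorem}

\begin{proof}
Condition \eqref{eq:G2} is a recursion along the spine: each of its
instances defines one new exchange polynomial. Hence all exchange
polynomials have coefficients in~$\AAA$. The nonzero elements of
$\ZZ_{\geq0}\PP$ are closed under addition and multiplication, so no
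terms cancel in this recursion. Thus the supports (sets of exponent
vectors) of the initial data determine the supports of all exchange
polynomials.

We use induction on~$m$, for all coefficient groups and initial data at
once. For $m=1$ there are only two exchanges, and both divide by
elements of $\xx(t_{\rm tail})$. For $m\geq2$, take the path in
\eqref{eq:G2} with $t_0=t_{\rm tail}$ and $t_1=t_{\rm base}$, and put
$\LL=\AAA[\xx(t_0)^{\pm1}]$. The multiplier $C$ of this path is free
of~$x_i$, because $P$, $Q_0$ and $R$ are.

Since the coefficients need not be invertible in~$\AAA$, we now insert
the parameter additively. By \eqref{eq:G1}, the support of~$Q$ contains
a vector $\alpha$ with $\alpha_i=0$. Choose $\beta$ in the support
of~$C$ with $\beta_j$ as large as possible. In the initial data,
replace $Q$ and $C$ by
\[
\tilde Q=Q+s\prod_k x_k^{\alpha_k}\qquad\text{and}\qquad
\tilde C=C+s\prod_k x_k^{\beta_k},
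\]
and run the recursion again. No support changes, so we obtain
polynomials satisfying \eqref{eq:G1}--\eqref{eq:G2} for the group
$\PP\times\langle s\rangle$. They have coefficients in $\AAA[s]$, and
they become the original polynomials at $s=0$. As in
Section~\ref{sec:binomial}, the new clusters $\tilde\xx(t)$, starting
from $\tilde\xx(t_0)=\xx(t_0)$, are defined at $s=0$ and take the
values $\xx(t)$ there.

Each of $t_1$ and $t_3$ either is within distance~$1$ of
$t_{\rm head}$, or is the tail of a shorter caterpillar inside
$\TT_{n,m}$ with the same head. By the induction hypothesis,
\begin{equation}
\label{eq:induction-general}
\tilde\xx(t_{\rm head})\subset
\AAA[s,\tilde\xx(t_1)^{\pm1}]\,\cap\,\AAA[s,\tilde\xx(t_3)^{\pm1}].
\end{equation}
The first ring lies in $\FF[s]$, since $\tilde\xx(t_1)=\xx(t_1)$. For
the second, define $x,y,z,u,v$ as in \eqref{eq:three}, with the same
one-variable convention. Lemma~\ref{lem:units} applies to $P$
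and~$\tilde Q$, so $u$ and $P(w)/z$ are units of $\ser{\LL}$, where
$w=\tilde Q(0)/u$. By \eqref{eq:G2},
\[
v=\tilde C(u)\cdot\frac{P(w)}{z}\,.
\]
As $u$ is a unit of degree~$1$ in~$s$, the series $C(u)$ lies in
$\ser{\LL}$ and has degree at most~$\beta_j$. The added term of
$\tilde C(u)$ has degree $\beta_j+1$ and an invertible leading
coefficient. Hence $\tilde C(u)$ is a unit, and so is~$v$. The second
ring in \eqref{eq:induction-general} therefore lies in $\ser{\LL}$. We
conclude that
$\tilde\xx(t_{\rm head})\subset\FF[s]\cap\ser{\LL}=\LL[s]$, and setting
$s=0$ finishes the proof.
\end{proof}

\end{document}
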